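# Margin-adaptive learning under unknown distribution drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the distribution of the data drifts, a learner must decide how much of the past to use. The right amount depends on the drift and on the margin (low noise) condition, and neither is known. We construct a procedure that adapts to both. For any class of bounded losses, its excess risk is within a numerical factor of the best trade-off, over all windows, between local Rademacher complexity and drift. In classification with VC dimension $V$, Tsybakov exponent $\alpha\in(0,\infty)$ and drift $\Delta$ per step, this gives the rate $((V+\ln\ln(1/\Delta))\Delta)^{(\alpha+1)/(2\alpha+3)}$. We prove that the minimax rate for known $\Delta$ is $(V\Delta)^{(\alpha+1)/(2\alpha+3)}$, and that the iterated logarithm cannot be avoided when $\Delta$ is unknown. We also determine the logarithmic factor in the optimal rate under Massart noise.

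**Keywords:** adaptivity; distribution drift; local Rademacher complexity; margin condition; minimax lower bounds; oracle inequalities

## 1. Introduction

This paper is about prediction from data whose distribution changes over time. We describe the problem for binary classification, where it has mostly been studied, and move to general bounded losses in Section 2.

The data are independent pairs $(X_i,Y_i)\in\mathcal X\times\{0,1\}$ with laws $P_i$, $1\le i\le n$. The index is the age of the observation, so $i=1$ is the most recent. Predictions are evaluated under a target law $P=P_0$. Let $\eta(x)=P(Y=1\mid X=x)$, and let $s=\mathbf 1_{\eta\ge1/2}$ be the Bayes classifier. The excess risk of a classifier $u$ is
$$\ell(u)=P(u(X)\ne Y)-P(s(X)\ne Y)=\int_{u\ne s}|2\eta-1|\,dP_X .$$
We are given a class $S$ of classifiers with VC dimension $V\ge1$.

### 1.1. Drift

The classical model [5, 18] bounds each change in total variation:
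$$\|P_i-P_{i+1}\|_{\rm TV}\le\Delta,\qquad 0\le i<n. \tag{1}$$
Empirical risk minimization on the *window* of the $r$ most recent observations then has excess risk at most of order $\sqrt{V/r}+r\Delta$ with respect to $S$. The best window gives $(V\Delta)^{1/3}$, which is minimax optimal. For noiseless labels the optimal rate is $(V\Delta)^{1/2}$ [7, 23].

### 1.2. Margin conditions

The standard way to interpolate between these two cases is the condition of Mammen and Tsybakov [25, 30]: for some $\alpha\ge0$ and $C_0\ge1$,
$$\forall v>0\qquad P_X(|2\eta-1|\le v)\le C_0v^\alpha . \tag{2}$$
Its limiting form is Massart's condition [26]: for some $h\in(0,1]$,
$$|2\eta-1|\ge h\qquad P_X\text{-almost surely}. \tag{3}$$
We use the exponents
$$\kappa=\frac{\alpha+1}{\alpha+2},\qquad \gamma=\frac{\kappa}{1+\kappa}=\frac{\alpha+1}{2\alpha+3}.$$
For $r$ i.i.d. observations and $s\in S$, the minimax rate under (2) is $(V/r)^\kappa$. The logarithm in the upper bound of [26] was recently removed by Hanneke, Wang and Xu [15].

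### 1.3. Adapting to both

Let $\Delta_r$ measure the drift over the last $r$ steps. One would like a procedure $\hat s$ with
$$\ell(\hat s)\lesssim\min_{r\le n}\{(V/r)^\kappa+\Delta_r\} \tag{4}$$
that knows neither $(\Delta_r)$ nor $(\alpha,C_0)$.

The two unknowns interfere. Window selection rules detect drift by comparing windows at a threshold equal to the stochastic error, and under (2) this error is unknown. The worst-case threshold $\sqrt{V/r}$ only guarantees the slow rate. Validation, the usual way to adapt to the margin, raises the same problem again, because the validation data drift too.

### 1.4. Related results

Hanneke, Kanade and Yang [13] adapt to an unknown drift, up to a logarithm, when the labels are noiseless and the marginal is fixed. For arbitrary labels, adaptation was posed as an open problem by Hanneke and Yang [16]. Mazzetto and Upfal [28] solved it at the slow rate: they obtain (4) with $\kappa=1/2$ and an iterated logarithm. See also [3], and [27] for discrete distributions.

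Fast rates are known in special cases. Under (1) and (3), for given $\Delta$ and $h$, Ma, Cao, Diakonikolas and Diakonikolas [24] identify the rate $\sqrt{V\Delta/h}$ up to polylogarithmic factors. Huang and Wang [19] select windows for strongly convex losses and for Lipschitz losses, with thresholds specific to each case. Brock and Nagler [8] prove fast rates for weighted empirical minimizers. Hanneke and Kpotufe [14] adapt to the margin with ranked sources, provided that all sources share a minimizer.

The closest procedure is that of Han, Huang and Wang [12]. They select among finitely many predictors by a knockout tournament, with one window for each pair. They prove fast rates for least squares up to polylogarithmic factors, and expect an extension to classification under noise conditions.

To our knowledge, no procedure was known to satisfy (4), and the exact rates under (1) with (2) or (3) had not been determined.

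### 1.5. Our results

We prove an oracle inequality for every class of bounded losses and every sequence of laws (Theorem 2). It implies (4) with $V$ replaced by $V+\ln\ln r$, and with no other logarithm (Corollary 1). The margin condition is needed for the target law only.

These bounds are sharp. The right-hand side of (4) is a minimax lower bound for every class with $V\ge2$ and every drift profile (Theorem 3). The iterated logarithm is necessary for adaptation, already for intervals. For fixed $h\le1/2$, the worst-case rate under (3) is $\sqrt{V\Delta\ln(1/(V\Delta))}$, which closes the gap in [24] (Theorem 4).

Sections 2 and 3 contain the framework and the upper bounds, and Section 4 the lower bounds. Section 5 shows that the procedure can do much better than the best single window. A discussion follows in Section 6, and Section 7 collects the proofs.

## 2. The general framework

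Let $\xi_1,\dots,\xi_n$ be independent with laws $P_1,\dots,P_n$, and let $\mathcal F$ be a class of measurable functions with values in $[0,1]$. We take $\mathcal F$ countable to avoid questions of measurability. We assume that $Pf$ is minimized over $\mathcal F$ at some $f^\star$, and write $\mathcal E(f)=P(f-f^\star)$.

In classification, $\mathcal F$ consists of the functions $f_u(x,y)=\mathbf 1_{u(x)\ne y}$, $u\in S$. Then $\mathcal E(f_u)=\ell(u)-\ell_S$, where $\ell_S=\min_S\ell$.

Let $\mathcal R$ be the set of powers of two in $[1,n]$. Fix a confidence parameter $t\ge1$, and put
$$Q_r=\frac1r\sum_{i\le r}P_i,\qquad \widehat Q_r=\frac1r\sum_{i\le r}\delta_{\xi_i},\qquad t_r=t+3\ln(2+\log_2r).$$
We measure the drift by
$$b_r=\max_{r'\in\mathcal R,\ r'\le r}\ \sup_{f\in\mathcal F}\Big\{|(Q_{r'}-P)(f-f^\star)|-\tfrac14\mathcal E(f)\Big\}\ge0 .$$
This is at most twice the discrepancy $\max_{i\le r}\sup_f|(P_i-P)f|$ used in [28, 29]. Like the notion of closeness in [19], it ignores changes that are small relative to the excess risk.

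Throughout, $L$ denotes a numerical constant and $C$ a constant depending only on $(\alpha,C_0)$. Both may change from line to line.

## 3. Margin-adaptive learning under drift

### 3.1. General result

A family of *widths* consists of data-dependent numbers $w_r(f,g)=w_r(g,f)\ge0$. We call it *valid* when
$$\forall r\in\mathcal R,\ \forall g\in\mathcal F\qquad |(\widehat Q_r-Q_r)(g-f^\star)|\le w_r(g,f^\star).$$
Given such a family, the procedure has two steps.

**Comparing a pair.** For $f,g\in\mathcal F$, let $I_r$ be the closed interval with centre $\widehat Q_r(f-g)$ and radius $w_r(f,g)$. Let $\hat r$ be the largest element of $\mathcal R$ for which $J=\bigcap_{r\le\hat r}I_r$ is nonempty. Put $r^+=2\hat r$ if $2\hat r\le n$, and $r^+=\hat r$ otherwise. Define $T(f,g)$ as the point of $J$ nearest to $\widehat Q_{r^+}(f-g)$. Note that $T(f,g)=-T(g,f)\in[-1,1]$.

**Selecting a function.** Choose $\hat f\in\mathcal F$ such that
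$$\sup_gT(\hat f,g)\le\inf_f\sup_gT(f,g)+\frac1n . \tag{5}$$

The first step is a variant of Lepski's method [22], in the form given by Goldenshluger and Nemirovski [11]. Min-max rules such as (5) are familiar from robust estimation [2, 4].

**Theorem 1.** *Whenever the widths are valid,*
$$\mathcal E(\hat f)\le4\sup_{g\in\mathcal F}\ \min_{r\in\mathcal R}\Big\{2w_r(g,f^\star)+\max_{r'\in\mathcal R,\ r'\le r}(P-Q_{r'})(g-f^\star)-\tfrac12\mathcal E(g)\Big\}+\frac2n . \tag{6}$$

The proof is in Section 7.1.

*Remark 1.* The widths need not be monotone in $r$, so we are free to estimate them from the data. Moreover, the minimum in (6) is inside the supremum, so each competitor $g$ may be ruled out by a different window.

### 3.2. Widths from local Rademacher complexities

We adapt the local complexities of [6, 21] to observations with different laws. Their diameter term bounds the variance of a comparison and replaces knowledge of the margin, as it does for nested models in [1].

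Let $\varepsilon_1,\dots,\varepsilon_n$ be independent random signs, independent of the data. For nonempty $\mathcal A\subset\mathcal F$, put
$$\widehat R_r(\mathcal A)=\sup_{f,g\in\mathcal A}\frac1r\sum_{i\le r}\varepsilon_i(f-g)(\xi_i),\qquad \widehat D_r^2(\mathcal A)=\sup_{f,g\in\mathcal A}\widehat Q_r(f-g)^2,$$
$$\widehat U_r(\mathcal A)=\widehat R_r(\mathcal A)+\widehat D_r(\mathcal A)\sqrt{t_r/r}+t_r/r .$$
Define $U_r(\mathcal A)$ in the same way from $R_r(\mathcal A)=\mathbb E\widehat R_r(\mathcal A)$ and $D_r^2(\mathcal A)=\sup_{f,g\in\mathcal A}Q_r(f-g)^2$.

Write $\widehat{\mathcal E}_r(f)=\widehat Q_rf-\inf_g\widehat Q_rg$, and
$$\mathcal F(\sigma)=\{f:\mathcal E(f)\le\sigma\},\qquad\widehat{\mathcal F}_r(\sigma)=\{f:\widehat{\mathcal E}_r(f)\le\sigma\}.$$
The elements of $\Sigma_r=\{1,1/2,1/4,\dots,1/r\}$ are called *levels*. With $K\ge1$ the numerical constant of Lemma 1, set
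$$\hat\delta_r=\max\Big\{\sigma\in\Sigma_r:\widehat U_r(\widehat{\mathcal F}_r(2\sigma))>\frac{\sigma}{64K}\Big\},\qquad \delta_r=\max\Big\{\sigma\in\Sigma_r:U_r(\mathcal F(\sigma))>\frac{\sigma}{512K^2}\Big\}.$$
Both sets contain $1/r$. The widths are
$$w^{\rm loc}_r(f,g)=\tfrac1{16}\max\{\widehat{\mathcal E}_r(f),\widehat{\mathcal E}_r(g)\}+2\hat\delta_r .$$

**Theorem 2.** *Let $\hat f$ be defined by (5) with the widths $w^{\rm loc}$. For all laws $P,P_1,\dots,P_n$, with probability at least $1-8e^{-t}$, these widths are valid and*
$$\mathcal E(\hat f)\le30\min_{r\in\mathcal R}\{\delta_r+b_r\}. \tag{7}$$

The proof is in Section 7.1.

*Remark 2.* Besides the data and the signs, the procedure uses only $\mathcal F$ and $t$. Without drift, $\delta_r$ is a version of Koltchinskii's bound [21] for empirical minimization on $r$ observations. For a VC class we always have $\delta_r\le L\sqrt{(V+t_r)/r}$, so (7) contains the classification bound of [28].

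### 3.3. Rates in classification

For a law $P'$ with regression function $\eta'$, define
$$\operatorname{dr}(P',P)=\|P'_X-P_X\|_{\rm TV}+\int\Big(2|\eta'-\eta|-\tfrac14|2\eta-1|\Big)_+dP_X,$$
and let
$$\Delta_r=\max_{1\le r'\le r}\frac1{r'}\sum_{i\le r'}\operatorname{dr}(P_i,P).$$
We check in Section 7.2 that $\operatorname{dr}(P',P)\le5\|P'-P\|_{\rm TV}$. Let $\hat s$ be the classifier corresponding to $\hat f$.

**Corollary 1 (Arbitrary drift).** *On the event of Theorem 2, condition (2) implies*
$$\ell(\hat s)\le C\Big(\ell_S+\min_{1\le r\le n}\Big\{\Big(\frac{V+t_r}{r}\Big)^\kappa+\Delta_r\Big\}\Big),$$
*and condition (3) implies*
$$\ell(\hat s)\le L\Big(\ell_S+\min_{1\le r\le n}\Big\{\frac{V\ln(e+rh^2/V)+t_r}{rh}+\Delta_r\Big\}\Big).$$

**Corollary 2 (Bounded drift).** *Assume that $s\in S$ and that (1) holds with $1/n\le\Delta\le1/16$. Put $\tau=t+\ln\ln(1/\Delta)$. On the event of Theorem 2,*
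$$\ell(\hat s)\le C\big((V+\tau)\Delta\big)^\gamma\qquad\text{under (2)}, \tag{8}$$
$$\ell(\hat s)\le L\sqrt{\frac\Delta h\Big(V\ln\Big(e+\frac{h^3}{V\Delta}\Big)+\tau\Big)}\qquad\text{under (3)}. \tag{9}$$
*Under (2), empirical minimization on a window chosen from $V$, $\alpha$ and $\Delta$ has excess risk at most $C(V\Delta)^\gamma$ with probability at least $9/10$.*

Both corollaries are proved in Section 7.2.

*Remark 3.* The same procedure exploits milder forms of drift. Suppose that the marginal is fixed and the regression function moves by at most $\Delta$ per step in supremum norm. Then (2) gives $\Delta_r\le C(r\Delta)^{1+\alpha}$, and the exponent $\gamma$ in (8) improves to $(\alpha+1)/(\alpha+3)$.

## 4. Lower bounds

In this section a procedure is any rule, possibly randomized, that maps the data to a classifier. The classifier need not belong to $S$.

**Theorem 3.** *Let $\alpha\ge0$, $V\ge2$ and $0\le\Delta(1)\le\dots\le\Delta(n)$. Put*
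$$\Phi=\min\Big\{1,\ \min_{1\le r\le n}\big[(V/r)^\kappa+\Delta(r)\big]\Big\}.$$
*For every procedure $\hat s$, there are a law $P$ satisfying (2) with $C_0=1$ and $s\in S$, and laws $P_i$ with $\|P_i-P\|_{\rm TV}\le\Delta(i)$, such that*
$$\mathbb P\big(\ell(\hat s)\ge c_\alpha\Phi\big)\ge1/4 .$$
*Here $c_\alpha>0$ depends only on $\alpha$. If $\Delta(i)=i\Delta$ with $V\Delta\le1$, then these laws satisfy (1) and $\Phi\ge(V\Delta)^\gamma$.*

With Corollary 2, this shows that the minimax rate under (1) and (2) is $(V\Delta)^\gamma$ for every class with $V\ge2$.

The remaining terms in (8) and (9) are needed for some classes. Let $S_d$ be the class of unions of at most $d$ half-open subintervals of $[0,1)$ with rational endpoints. Its VC dimension is $2d$. Call $P_0,\dots,P_n$ a *$\Delta$-moving concept* in $S_d$ if (1) holds, the laws share the same marginal and the same function $|2\eta-1|$, and all their Bayes classifiers are in $S_d$.

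**Theorem 4.** *Let $\hat s$ be any procedure. In each case below, there is a $\Delta$-moving concept in $S_d$ for which the stated inequality has probability at least $1/4$.*

*(i) If $\alpha\ge0$ and $0<d\Delta\le1$, the concept satisfies (2) with $C_0=1$, and $\ell(\hat s)\ge c_\alpha(d\Delta)^\gamma$.*

*(ii) If $\alpha>0$, $d=1$ and $n\ge n_0(\alpha)$, then for some $\Delta\in[1/n,n^{-1/4}]$ the concept satisfies (2) with $C_0=1$, and*
$$\ell(\hat s)\ge c_\alpha\big(\Delta\ln\ln(1/\Delta)\big)^\gamma .$$

*(iii) If $h\le1/2$ and $0<d\Delta\le h^3$, the concept satisfies $|2\eta-1|\equiv h$, and*
$$\ell(\hat s)\ge\frac1{144}\sqrt{\frac{d\Delta}h\ln\frac{eh^3}{d\Delta}} .$$

The proofs of both theorems are in Section 7.3.

*Remark 4.*

1. In (i) and (iii) the procedure may know $\Delta$, whereas in (ii) $\Delta$ is chosen after the procedure. So no procedure attains $(V\Delta)^\gamma$ for all $\Delta$, even when it knows $\alpha$. At a fixed confidence level, both terms of (8) are necessary for $S_d$.
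2. For fixed $h$ and $t$, the term $\tau$ in (9) is absorbed by the other term, and (9) matches (iii). Thus bounded noise costs a factor $\sqrt{\ln(1/(V\Delta))}$ over the noiseless rate of [23].

## 5. Pairwise windows can outperform every weighting

The benchmark in (7) uses one window for the whole class. This is wasteful when different parts of the problem drift at different speeds. In classification, put $\Lambda_r=V\ln(2r+1)+t_r$ and
$$w_r^{\rm pair}(f,g)=9\sqrt{\Big(\widehat Q_r(f-g)^2+\frac{\Lambda_r}r\Big)\frac{\Lambda_r}r}.$$

**Corollary 3.** *Run (5) with the widths $\min\{w^{\rm loc},w^{\rm pair}\}$. With probability at least $1-10e^{-t}$, inequality (7) holds, and so does (6) with $2w_r(g,f^\star)$ replaced by*
$$32\sqrt{Q_r(g-f^\star)^2\,\Lambda_r/r}+42\Lambda_r/r .$$

This version keeps all the guarantees of Section 3. It can also have exponentially smaller risk than any weighted empirical minimizer, even one whose weights are chosen with knowledge of the laws.

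**Proposition 1.** *There is a numerical constant $c>0$ such that, for every large enough power of two $m$, some classification problem with $V=2$ and $n=m^3$ has the following properties.*

*(i) The procedure of Corollary 3 with $t=cm$ returns $s$ with probability at least $1-10e^{-cm}$.*

*(ii) For all deterministic weights $\omega_i\ge0$ with sum one, with probability at least $1/50$, every minimizer over $S$ of $\sum_i\omega_i\mathbf 1_{u(X_i)\ne Y_i}$ has excess risk at least $1/(200\sqrt m)$.*

Both statements are proved in Section 7.4.

## 6. Discussion

### 6.1. Does a margin condition on the past help?

Our upper bounds constrain only the target law, and the past laws in Theorem 3 need not satisfy (2). Theorem 4(i) shows that imposing (2) at all times does not improve the worst-case rate over classes of a given dimension. It may help for particular classes, because our construction moves a boundary in small steps.

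### 6.2. What is not covered

The bounds hold at a confidence level supplied to the procedure, and we do not determine the adaptive rate in expectation. The logarithm in (9) is shown to be necessary only for $h\le1/2$. At $h=1$ it can be removed when $\Delta$ is known [23]. Finally, we make no claim that (5) can be computed efficiently.

## 7. Proofs

### 7.1. Oracle inequalities

**Proof of Theorem 1.** Fix $g$ and consider the intervals $I_r$ of the pair $(g,f^\star)$. Put $\mu_r=Q_r(g-f^\star)$, so that $\mu_r\in I_r$ by validity. We claim that for every $r\in\mathcal R$,
$$T(g,f^\star)\ge\min_{r'\le r}\mu_{r'}-2w_r(g,f^\star). \tag{10}$$
If $r\le\hat r$, both $T(g,f^\star)$ and $\mu_r$ lie in $I_r$, and (10) follows. If $r>\hat r$, then $r^+\le r$ and $I_{r^+}$ is disjoint from $J$. When $I_{r^+}$ lies to the left of $J$, we have $T(g,f^\star)\ge\mu_{r^+}$. When it lies to the right, $T(g,f^\star)=\max J$. This is the right endpoint of some $I_{r'}$ with $r'\le\hat r$, so it is at least $\mu_{r'}$. The claim is proved.

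Let $M$ be the supremum in (6). By (10), $T(g,f^\star)\ge\mathcal E(g)/2-M$ for all $g$. Antisymmetry gives $\sup_gT(f^\star,g)\le M$. Hence, by (5),
$$\mathcal E(\hat f)/2-M\le T(\hat f,f^\star)\le\sup_gT(\hat f,g)\le M+1/n.\qquad\square$$

**Proof of Theorem 2.** For $r\in\mathcal R$, write
$$\mathcal E_r(f)=Q_rf-\inf_gQ_rg,\qquad\mathcal G_r(\sigma)=\{f:\mathcal E_r(f)\le\sigma\},\qquad Z_r(\mathcal A)=\sup_{f,g\in\mathcal A}|(\widehat Q_r-Q_r)(f-g)| .$$
Apply Lemma 1 below to the deterministic sets $\mathcal G_r(\sigma)$ and $\mathcal F(\sigma)$, for all $r\in\mathcal R$ and $\sigma\in\Sigma_r$. The total failure probability is at most $12e^{-t}\sum_{j\ge0}(j+1)(j+2)^{-3}\le8e^{-t}$. We work on the complementary event and fix $r$.

*Step 1: the widths are valid.* This is trivial if $\hat\delta_r=1$, so assume $\hat\delta_r<1$. We show by downward induction that
$$Z_r(\mathcal G_r(\sigma))\le\sigma/64\qquad\text{for all levels }\sigma>\hat\delta_r. \tag{11}$$
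At such a level it suffices to prove $\mathcal G_r(\sigma)\subset\widehat{\mathcal F}_r(2\sigma)$, since then
$$Z_r(\mathcal G_r(\sigma))\le K\widehat U_r(\mathcal G_r(\sigma))\le K\widehat U_r(\widehat{\mathcal F}_r(2\sigma))\le\sigma/64 .$$
The inclusion is trivial for $\sigma=1$. Let $\sigma<1$, and suppose that (11) holds at all levels at least $2\sigma$. Take $f\in\mathcal G_r(\sigma)$ and $g\in\mathcal F$. The smallest level $\sigma'\ge2\sigma$ with $g\in\mathcal G_r(\sigma')$ satisfies $\sigma'\le2\max\{\sigma,\mathcal E_r(g)\}$. Therefore
$$\widehat Q_r(f-g)\le\sigma-\mathcal E_r(g)+\sigma'/64\le2\sigma .$$
Taking the supremum over $g$ gives the inclusion, and (11) follows.

From (11), for all $f,g$,
$$|(\widehat Q_r-Q_r)(f-g)|\le\tfrac1{32}\max\{\mathcal E_r(f),\mathcal E_r(g),\hat\delta_r\}. \tag{12}$$
Letting $\mathcal E_r(g)\to0$ gives $\widehat{\mathcal E}_r(f)\ge\mathcal E_r(f)-\frac1{32}\max\{\mathcal E_r(f),\hat\delta_r\}$. Hence $\mathcal E_r(f)\le\max\{2\widehat{\mathcal E}_r(f),\hat\delta_r\}$ for every $f$. Inserting this in (12) proves validity.

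*Step 2: the widths are small.* Put $a=\delta_r+b_r$. We prove that for every $g$,
$$w^{\rm loc}_r(g,f^\star)\le\mathcal E(g)/8+3a. \tag{13}$$
This is trivial if $\delta_r=1$. Otherwise, $Z_r(\mathcal F(\sigma))\le K^2U_r(\mathcal F(\sigma))\le\sigma/512$ at every level $\sigma>\delta_r$. So $|(\widehat Q_r-Q_r)(g-f^\star)|\le\max\{\mathcal E(g),\delta_r\}/256$, and the definition of $b_r$ yields
$$|\widehat Q_r(g-f^\star)-\mathcal E(g)|\le\mathcal E(g)/2+a .$$
In particular $\widehat{\mathcal E}_r(f^\star)\le a$, and
$$\mathcal E(g)/2-a\le\widehat{\mathcal E}_r(g)\le3\mathcal E(g)/2+2a. \tag{14}$$
Let $\sigma>a$ be a level, and put $\sigma'=\min\{8\sigma,1\}>\delta_r$. By (14), $\widehat{\mathcal F}_r(2\sigma)\subset\mathcal F(\sigma')$. Hence
$$\widehat U_r(\widehat{\mathcal F}_r(2\sigma))\le KU_r(\mathcal F(\sigma'))\le\sigma/(64K).$$
Thus $\hat\delta_r\le a$, which together with (14) gives (13).

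*Step 3: conclusion.* By (13), the expression in braces in (6) is at most $7(\delta_r+b_r)$, for every $g$ and $r$. Since $1/n\le\delta_r$, Theorem 1 gives (7). $\square$

**Lemma 1.** *There is a numerical constant $K\ge1$ such that, for every $r$ and every deterministic nonempty $\mathcal A\subset\mathcal F$, with probability at least $1-6e^{-t_r}$,*
$$Z_r(\mathcal A)\le K\widehat U_r(\mathcal A)\qquad\text{and}\qquad\widehat U_r(\mathcal A)\le KU_r(\mathcal A).$$

**Proof.** Put $x=t_r/r$, and drop $r$ and $\mathcal A$ from the notation. We use Talagrand's inequality for independent variables with possibly different laws [20, Theorems 1.1 and 1.2], in the following form. Let $W=\sup_\phi|(\widehat Q-Q)\phi|$ over a countable class with $|\phi|\le1$ and $Q\phi^2\le D^2$. Then, with probability at least $1-2e^{-t_r}$,
$$|W-\mathbb EW|\le\mathbb EW/2+L(D\sqrt x+x).$$

Apply this to three classes indexed by $f,g\in\mathcal A$: the functions $f-g$, the functions $(f-g)^2$, and the functions $\varepsilon(f-g)(\xi)$ of the pair $(\xi,\varepsilon)$. By symmetrization and contraction, the first two expectations are at most $2R$ and $8R$. The third equals $R$. We obtain
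$$Z\le LU,\qquad|\widehat D^2-D^2|\le LU,\qquad|\widehat R-R|\le R/2+L(D\sqrt x+x).$$
Since $x\le U$, the last two bounds give $\widehat U\le LU$. They also give $D\sqrt x\le\widehat D\sqrt x+\sqrt{LUx}$ and $R\le2\widehat R+L(D\sqrt x+x)$. Therefore $U\le L\widehat U+L\sqrt{Ux}$. As $x\le\widehat U$, this implies $U\le L\widehat U$, and so $Z\le L\widehat U$. $\square$

### 7.2. Rates in classification

**Proof of Corollary 1.** We bound $b_r$ and $\delta_r$ for $r\in\mathcal R$. Rounding a general $r$ down to a power of two only changes the constants.

*The drift.* For any law $P'$, we have $P'(f_u-f_s)=\int_{u\ne s}(2s-1)(2\eta'-1)\,dP'_X$. Hence
$$|(P'-P)(f_u-f_s)|\le2\|P'_X-P_X\|_{\rm TV}+\int_{u\ne s}2|\eta'-\eta|\,dP_X\le\ell(u)/4+2\operatorname{dr}(P',P).$$
Applying this to $u$ and to the minimizer of $\ell$ over $S$ gives $b_r\le\ell_S/2+4\Delta_r$.

If $p,p'$ are densities of the two marginals, then
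$$(\eta'-\eta)p=(1-\eta')(\eta'p'-\eta p)-\eta'\big((1-\eta')p'-(1-\eta)p\big).$$
So $\int|\eta'-\eta|\,dP_X\le2\|P'-P\|_{\rm TV}$, and $\operatorname{dr}(P',P)\le5\|P'-P\|_{\rm TV}$, as announced.

*Reduction to i.i.d. data.* Let $\sigma\ge\ell_S$ be a level. The sets $\{u\ne s\}$ with $u\in S$ and $\ell(u)\le2\sigma$ form a class $\mathcal B$ of VC dimension at most $V$. Couple each $X_i$ with $X_i'\sim P_X$, independently over $i$, so that $\mathbb P(X_i\ne X_i')\le\operatorname{dr}(P_i,P)$. Since $f_u-f_s$ equals $\mathbf 1_{u\ne s}$ times a sign that does not depend on $u$,
$$R_r(\mathcal F(\sigma))\le2\,\mathbb E\sup_{B\in\mathcal B}\Big|\frac1r\sum_{i\le r}\varepsilon_i\mathbf 1_B(X_i')\Big|+2\Delta_r,\qquad D_r^2(\mathcal F(\sigma))\le2\sup_{B\in\mathcal B}P_X(B)+2\Delta_r .$$

We use the following maximal inequality, which combines [10, Theorem 3.1] with Haussler's entropy bound [17]. Consider a class of subsets of a set $H$, of VC dimension at most $V$. If each member has probability at most $x$, and $\max\{x,P_X(H)\}\le p$, then
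$$\mathbb E\sup_B\Big|\frac1r\sum_{i\le r}\varepsilon_i\mathbf 1_B(X_i')\Big|\le L\Big(\sqrt{\frac{xV\ln(ep/x)}r}+\frac{V\ln(ep/x)}r\Big). \tag{15}$$

*Under (2).* We slice the space by noise level, as in [15]. Put $z=\sigma^{1/(1+\alpha)}$ and
$$H_0=\{|2\eta-1|\le z\},\qquad H_k=\{2^{k-1}z<|2\eta-1|\le2^kz\},\quad1\le k\le\lceil\log_2(1/z)\rceil .$$
For $B\in\mathcal B$ and all $k\ge0$,
$$P_X(B\cap H_k)\le x_k:=4C_02^{-k}z^\alpha,\qquad P_X(H_k)\le p_k:=4C_02^{k\alpha}z^\alpha .$$
In particular $P_X(B)\le8C_0z^\alpha$. Apply (15) on each $H_k$, where $\ln(ep_k/x_k)\le C(k+1)$, and sum over $k$:
$$R_r(\mathcal F(\sigma))\le C\Big(\sqrt{z^\alpha V/r}+(V/r)\ln^2(e/\sigma)+\Delta_r\Big).$$
Now use $z\ln^2(e/\sigma)\le C$ and $\sqrt{\Delta_rt_r/r}\le\Delta_r+t_r/r$. This gives
$$U_r(\mathcal F(\sigma))\le C\big(\sigma\sqrt y+\sigma y+\Delta_r\big),\qquad y=\frac{V+t_r}{r\sigma^{1/\kappa}}, \tag{16}$$
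and the same bound holds for $R_r(\mathcal F(\sigma))$ with $t_r$ deleted from $y$. Consequently $\delta_r\le C(\ell_S+((V+t_r)/r)^\kappa+\Delta_r)$.

*Under (3).* Here $P_X(B)\le x:=\min\{1,2\sigma/h\}$. Put $W_r=V\ln(e+rh^2/V)+t_r$. If $\sigma\ge W_r/(rh)$, then $V\ln(e/x)\le2W_r$. So (15), with $H=\mathcal X$ and $p=1$, gives
$$U_r(\mathcal F(\sigma))\le L\Big(\sqrt{\sigma W_r/(rh)}+W_r/r+\Delta_r\Big).$$
Consequently $\delta_r\le L(\ell_S+W_r/(rh)+\Delta_r)$. In both cases the result follows from (7). $\square$

**Proof of Corollary 2.** We have $\Delta_r\le5r\Delta$, and $t_r\le L\tau$ for $r\le1/\Delta$.

For (8), take $r=\lfloor((V+\tau)\Delta)^\gamma/\Delta\rfloor$ in Corollary 1. For (9), put $a=h^3/(V\Delta)$ and $W=V\ln(e+a)+\tau$, and take $r=\lfloor\sqrt{W/(h\Delta)}\rfloor$. Then
$$V\ln(e+rh^2/V)\le V\ln\big(e+\sqrt{aW/V}\big)\le3W .$$
In both cases $r\ge1$, and either $r\le1/\Delta\le n$ or the claimed bound is trivial.

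For the last statement we may assume $V\Delta\le1$. Take $r=\lfloor(V\Delta)^\gamma/\Delta\rfloor$, rounded down to a power of two, and put $\sigma_0=M((V/r)^\kappa+\Delta_r)$ with $M\ge1$. We may assume $\sigma_0\le1$. Use Markov's inequality, $\mathbb EZ_r\le2R_r$, and (16) without $t_r$. The probability that $Z_r(\mathcal F(\sigma))>\sigma/8$ at some level $\sigma\ge\sigma_0$ is then bounded by a geometric sum, which is at most $CM^{-1/2}$. Choose $M$ so that this is at most $1/10$. On the complementary event, any empirical minimizer $f$ satisfies
$$\mathcal E(f)\le(P-\widehat Q_r)(f-f^\star)\le\mathcal E(f)/4+b_r+\max\{\mathcal E(f),\sigma_0\}/4 .$$
So $\mathcal E(f)\le2b_r+\sigma_0\le C(V\Delta)^\gamma$. $\square$

### 7.3. Lower bounds

All the lower bounds come from one construction, which combines Assouad's method with the second moment method for mixtures.

Let $\mu$ be a probability measure on $\mathcal X$ and $\mathcal J$ a set of $N$ positive integers. Let $A_{k,j}$, for $1\le k\le d$ and $j\in\mathcal J$, be disjoint sets with $\mu(A_{k,j})=p_j$. Fix margins $h_j\in(0,1/2]$ and integers $m_j\ge0$. Fix functions $\lambda_i:\mathcal X\to[0,1]$ such that $\lambda_0\equiv1$, and $\lambda_i=0$ on $A_{k,j}$ whenever $i>m_j$.

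For $\theta\in(\{0\}\cup\mathcal J)^d$, let $P_i^\theta$ have marginal $\mu$ and regression function
$$\eta_i^\theta=\frac{1-h_j}2+h_j\lambda_i\mathbf 1_{\theta_k=j}\quad\text{on }A_{k,j},\qquad\eta_i^\theta=0\quad\text{elsewhere}.$$
The target is $P_0^\theta$. Put $e_j=p_jh_j/2$ and $e_0=\min_{j\in\mathcal J}e_j$.

**Lemma 2.** *Assume that $6m_jp_jh_j^2\le\ln(1+N/4)$ for all $j\in\mathcal J$. Then for every procedure there is a $\theta$ under which*
$$\mathbb P\Big(\ell(\hat s)\ge\frac d8\min_ke_{\theta_k}\Big)\ge\frac14 .$$
*For $N=1$, it suffices that $m_1p_1h_1^2\le1/30$.*

**Proof.** Draw the $\theta_k$ independently, equal to $0$ with probability $1/2$ and otherwise uniform on $\mathcal J$. Fix $k$ and the other coordinates of $\theta$.

The likelihood ratio of $\theta_k=j$ against $\theta_k=0$ is $\Pi_j=\prod_i(1+\phi_{i,j}(\xi_i))$, where $\phi_{i,j}$ is supported on $A_{k,j}\times\{0,1\}$. Under $\theta_k=0$, the function $\phi_{i,j}$ is centred and
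$$\mathbb E\phi_{i,j}^2\le\frac{4p_jh_j^2}{1-h_j^2}\mathbf 1_{i\le m_j}\le6p_jh_j^2\mathbf 1_{i\le m_j}.$$
So $\mathbb E\Pi_j^2\le1+N/4$. For $j\ne j'$ the supports are disjoint, and $\mathbb E\Pi_j\Pi_{j'}=1$. The uniform mixture over $\mathcal J$ therefore has $\chi^2$-divergence at most $1/4$ from the law under $\theta_k=0$, hence total variation distance at most $1/4$. Every test of $\theta_k=0$ against $\theta_k\ne0$ thus errs with probability at least $3/8$.

Consider the test that rejects $\theta_k=0$ when $\hat s=1$ on at least half of the mass of some $A_{k,j}$. An error of this test contributes at least $e_{\theta_k}$ to $\ell(\hat s)$, and the contributions of different $k$ add up. The number of errors is at most $d$ and has mean at least $3d/8$. It is therefore at least $d/8$ with probability at least $2/7$. The same holds conditionally on some value of $\theta$. $\square$

**Proof of Theorem 3.** Let $d=V-1$, and let $x_0,\dots,x_d$ be shattered by $S$. Take $\mathcal J=\{1\}$ and $A_{k,1}=\{x_k\}$. Put
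$$c=\min\{2^{-\alpha-1},1/120\},\qquad\epsilon=c\Phi,\qquad h_1=\epsilon^{1/(1+\alpha)},\qquad p_1=h_1^\alpha/d,$$
and give the remaining mass to $x_0$. Each target satisfies (2) with $C_0=1$ and has a Bayes classifier in $S$.

Let $\lambda_i=(1-\Delta(i)/\epsilon)_+$. Then $\|P_i^\theta-P_{i'}^\theta\|_{\rm TV}\le\epsilon|\lambda_i-\lambda_{i'}|$, which gives both drift constraints. Let $m_1$ be the number of $i\le n$ with $\Delta(i)<\epsilon$. If $m_1\ge1$, the definition of $\Phi$ gives $(V/m_1)^\kappa\ge\Phi/2$. Hence
$$m_1p_1h_1^2=m_1\epsilon^{1/\kappa}/d\le2(2c)^{1/\kappa}\le1/30,$$
and this also holds if $m_1=0$. Lemma 2 yields $\ell(\hat s)\ge\epsilon/16$ with probability at least $1/4$.

Finally, $\max\{r\Delta,(V/r)^\kappa\}\ge(V\Delta)^\gamma$ for every $r$, which proves the last assertion. $\square$

**Proof of Theorem 4.** Let the $A_{k,j}$ be intervals with rational endpoints, and let $\mu$ have constant density on each of them. On $A_{k,j}$, let $\lambda_i$ be the indicator of the initial subinterval of relative length $(1-i/(m_j+1))_+$. Given numbers $\Delta^{(j)}>0$, take
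$$m_j=\lfloor dp_jh_j/\Delta^{(j)}\rfloor .$$
Then $(P_i^\theta)_i$ is a $\Delta$-moving concept in $S_d$ as soon as $\Delta^{(\theta_k)}\le\Delta$ for every $k$ with $\theta_k\ne0$.

*(i)* Take $\mathcal J=\{1\}$, $\Delta^{(1)}=\Delta$ and $\epsilon=c(d\Delta)^\gamma$, with $c$, $h_1$ and $p_1$ as in the previous proof. Then $m_1p_1h_1^2\le\epsilon^{1/\gamma}/(d\Delta)\le1/30$, and Lemma 2 applies.

*(ii)* Put $N=\lfloor\log_2n/(6\alpha+9)\rfloor$ and $\mathcal J=\{N+1,\dots,2N\}$. Let
$$h_j=2^{-j},\qquad p_j=(1-2^{-\alpha})h_j^\alpha,\qquad\Delta^{(j)}=\frac{6p_j^2h_j^3}{\ln(1+N/4)} .$$
Since $\sum_{j:h_j\le v}p_j\le v^\alpha$, the total mass of the cells is at most one and (2) holds with $C_0=1$. The assumption of Lemma 2 holds by the choice of $\Delta^{(j)}$.

We have $n^{-2/3}\le h_j^{2\alpha+3}\le n^{-1/3}$. So for large $n$, every $\Delta^{(j)}$ lies in $[1/n,n^{-1/4}]$, and $\ln(1+N/4)\ge\frac12\ln\ln n$. Consequently
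$$e_j\ge c'_\alpha\big(\Delta^{(j)}\ln\ln(1/\Delta^{(j)})\big)^\gamma$$
for some $c'_\alpha>0$. Let $\theta$ be given by Lemma 2. If $\theta=j\ne0$, take $\Delta=\Delta^{(j)}$. If $\theta=0$, there is no drift and $e_0=e_{2N}$, so take $\Delta=\Delta^{(2N)}$.

*(iii)* Put $a=h^3/(d\Delta)\ge1$ and $N=\lceil8\sqrt{a/\ln(ea)}\rceil$, so that $N\le9\sqrt{a/\ln(ea)}$. Let $\mu$ be uniform, and take $p_j=1/(dN)$, $h_j=h$ and $\Delta^{(j)}=\Delta$ for $j=1,\dots,N$.

From $\ln(ea)\le2\sqrt a$ we get $N/4\ge\sqrt2\,a^{1/4}$. Hence
$$6m_jp_jh^2\le6a/N^2\le\tfrac14\ln(ea)\le\ln(1+N/4).$$
Lemma 2 gives $\ell(\hat s)\ge h/(16N)$ with probability at least $1/4$, which implies the stated bound. $\square$

### 7.4. Pairwise windows

**Proof of Corollary 3.** We use an exponential symmetrization argument of the kind found in [9]. Consider a class of functions $\phi$ with at most $(2r+1)^V$ restrictions to any $2r$ points. Let $\xi_i'$ be independent copies of the $\xi_i$. For $\lambda>0$, Jensen's inequality and exchangeability give
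$$\mathbb E\exp\sup_\phi\sum_{i\le r}\Big[\lambda\big(\phi(\xi_i)-P_i\phi\big)-\lambda^2\big(\phi(\xi_i)^2+P_i\phi^2\big)\Big]$$
$$\le\mathbb E\sup_\phi\exp\sum_{i\le r}\Big[\lambda\varepsilon_i\big(\phi(\xi_i)-\phi(\xi_i')\big)-\lambda^2\big(\phi(\xi_i)^2+\phi(\xi_i')^2\big)\Big]\le(2r+1)^V .$$
The last step bounds the supremum by a sum and uses $\cosh x\le e^{x^2/2}$. The same holds for $-\phi$. So with probability at least $1-2e^{-t_r}$, for all $\phi$,
$$|(\widehat Q_r-Q_r)\phi|\le\lambda(\widehat Q_r\phi^2+Q_r\phi^2)+\frac{\Lambda_r}{\lambda r}. \tag{17}$$
By Sauer's lemma, (17) applies to the class $\{(g-f^\star)^2\}$ with $\lambda=1/2$, and to the class $\{g-f^\star\}$ with each $\lambda\in\Sigma_r$. The failure probabilities sum over $r\in\mathcal R$ to at most $2e^{-t}$.

Write $\rho=Q_r(g-f^\star)^2$, $\hat\rho=\widehat Q_r(g-f^\star)^2$ and $x=\Lambda_r/r$. The first application gives $\rho\le3\hat\rho+4x$ and $\hat\rho\le3\rho+4x$. The second then gives
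$$|(\widehat Q_r-Q_r)(g-f^\star)|\le4\lambda(\hat\rho+x)+x/\lambda .$$
The number $\lambda^*=\sqrt{x/(\hat\rho+x)}$ lies in $[1/(2r),1]$, so some $\lambda\in\Sigma_r$ lies in $[\lambda^*,2\lambda^*]$. This choice shows that $w^{\rm pair}$ is valid. Moreover $w_r^{\rm pair}(g,f^\star)\le16\sqrt{\rho x}+21x$.

On the intersection with the event of Theorem 2, the minimum of the two families is valid and still satisfies (13). Both claims follow from Theorem 1. $\square$

**Proof of Proposition 1.** Let $X$ be uniform on two points $\{a,b\}$, and let $S$ contain all four classifiers. At all times $\eta(b)=(1+h)/2$, with $h=1/(100\sqrt m)$. The label of $a$ is $1$ under $P_0,\dots,P_m$, and $0$ under the older laws.

*(i)* We bound the minimum over $r$ in Corollary 3 for each $g$. For small $c$ and large $m$, we have $\Lambda_m\le2cm$ and $\Lambda_n\le m$.

- If $g$ is wrong at $a$, then $\mathcal E(g)\ge1/2$. The window $r=m$ has no drift, and the expression is at most $32\sqrt{2c}+84c-1/4\le0$.
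- If $g$ is wrong only at $b$, then $\mathcal E(g)=h/2$ and $(P-Q_r)(g-f^\star)=0$ for all $r$. The window $r=n$ gives at most $32/m+42/m^2-h/4\le0$.
- If $g=f^\star$, the window $r=n$ gives at most $42/m^2$.

Hence $\mathcal E(\hat f)\le170/m^2<h/2$, which forces $\hat f=f^\star$.

*(ii)* A weighted minimizer takes a weighted majority vote at each point. Suppose first that $\sum_{i\le m}\omega_i<1/2$. The signed vote at $a$ is then symmetric about a negative mean. So with probability at least $1/2$ it is negative, and the excess risk is at least $1/2$.

Otherwise $\sum_i\omega_i^2\ge1/(4m)$. The signed vote at $b$ can be written as $G+G'$, where $G=\sum_i\omega_i\zeta_i$, $G'\ge0$ and $\mathbb EG'=h/2$. Here the $\zeta_i$ are independent and equal $-1,0,1$ with probabilities $1/4,1/2,1/4$.

We have $\mathbb EG^2\ge1/(8m)$ and $\mathbb EG^4\le3(\mathbb EG^2)^2$. The Paley–Zygmund inequality and symmetry give $\mathbb P(G\le-1/(4\sqrt m))\ge1/24$. Markov's inequality gives $\mathbb P(G'\ge1/(4\sqrt m))\le1/50$. So the vote at $b$ is negative with probability at least $1/24-1/50>1/50$, and the excess risk is then at least $h/2$. $\square$
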